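\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Ann}{Ann}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Perazzo 3-folds through binary forms]
{The weak Lefschetz property of Perazzo 3-folds through binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f=x_0p_0(u,v)+x_1p_1(u,v)+x_2p_2(u,v)+g(u,v)$ define a Perazzo 3-fold of
degree $d\ge5$, and let $A_f$ be its Artinian Gorenstein algebra. Fiorindo,
Mezzetti and Mir\'o-Roig found the largest and the smallest Hilbert function of
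$A_f$, and showed that the weak Lefschetz property fails for the former and holds
for the latter. We give a short proof, uniform in $d$, which uses only linear
algebra and divisibility of binary forms. It exhibits a kernel element in the
first case and a Lefschetz element in the second. The same method corrects the
list of the 3-folds with smallest Hilbert function.
\end{abstract}

\maketitle

\section{Introduction}

A hypersurface with vanishing hessian need not be a cone, as Gordan and Noether
showed in \cite{GN}. The basic examples are the Perazzo 3-folds
$V(f)\subset\PP^4$, where $f=x_0p_0+x_1p_1+x_2p_2+g$ and $p_0,p_1,p_2,g$ are forms
in two further variables $u,v$. By the hessian criterion of Maeno and Watanabe
\cite{MW}, the Artinian Gorenstein algebra $A_f$ of such a form never has the
strong Lefschetz property. The weak Lefschetz property (WLP) is more delicate: it
fails if the degree $d$ of $f$ is $3$, and Gondim \cite{G} proved that it holds if
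$d=4$.

The main result of Fiorindo, Mezzetti and Mir\'o-Roig
\cite[Propositions 3.7, 3.8 and Theorems 4.1, 4.3]{FMM} treats all $d\ge5$. It
says that the $h$-vectors of the algebras $A_f$ have a termwise maximum and a
termwise minimum, namely
\[
h^{\max}_i=h^{\max}_{d-i}=\min\{4i+1,\,d+2\}\quad(0\le i\le d/2),
\qquad h^{\min}=(1,5,6,\dots,6,5,1),
\]
that $A_f$ fails the WLP if its $h$-vector is $h^{\max}$, and that $A_f$ has the
WLP if its $h$-vector is $h^{\min}$. The purpose of this note is to give an
elementary proof of all these statements (Propositions \ref{upper} and
\ref{lower}, Theorems \ref{fails} and \ref{holds}).

In \cite{FMM} the two bounds rest on Iarrobino's theorem on the derivatives of
general forms and on Macaulay's growth theorem, and the failure of the WLP on
higher hessians. The positive statement is the hardest one. It is deduced from
Green's hyperplane restriction theorem for $d\ge8$. For $d=5,6,7$ it is checked on
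a list of normal forms, obtained from the secant varieties of the rational normal
curve.

Later papers prove more general results. Abdallah et al.\ \cite[Theorem 3.11]{A}
show that $A_f$ has the WLP exactly when at most one entry of its $h$-vector
equals $d+2$. Their induction on $d$ starts from the results of \cite{FMM} and
again uses the theorems of Green and Macaulay. Extensions to more variables are in
\cite{MP} and \cite{MM}. Boij, Migliore, Mir\'o-Roig and Nagel \cite{BMMN} prove
the WLP for every Artinian Gorenstein algebra of socle degree $d$ with all
$h_i\le d+1$. This covers $h^{\min}$, by way of an induction whose base cases
require a classification of certain systems of four quadrics.

None of these results is needed here. If the $h$-vector is $h^{\max}$, then all
binary forms of degree $\lfloor d/2\rfloor+1$ are derivatives of $f$, and every
linear operator kills one of them. If it is $h^{\min}$, then one cubic operator
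$q$ in $\partial/\partial u,\partial/\partial v$ kills $p_0,p_1,p_2$, and every
nonzero linear operator in these two variables that does not divide $q$ is a
Lefschetz element.

Our starting point, Lemma \ref{formula}, is a coordinate-free version of the block
matrices of \cite[Proposition 3.5 and Remark 3.6]{FMM}. The same splitting of the
derivatives is used in \cite{MP}, and the count giving $h\le h^{\max}$ is the one
in those papers. The tools on binary forms belong to Sylvester's apolarity theory
(see \cite[Chapter 1]{IK}). The main new step is the proof of Theorem \ref{holds}.

The note is organized as follows. Section \ref{prelim} fixes notation. Section
\ref{hvector} determines the two extreme $h$-vectors, and Section \ref{wlp}
completes the proof of the main result. The last two sections are applications of
the method. In Section \ref{classification} we classify the forms with $h$-vector
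$h^{\min}$, and find some that are missing from \cite[Theorem 5.4]{FMM}. In
Section \ref{final} we recover the criterion of \cite{A} without induction.

\section{Lefschetz elements and binary forms}\label{prelim}

We work over an algebraically closed field $K$ of characteristic zero. The ring
$S=K[y_0,y_1,y_2,U,V]$ acts on $R=K[x_0,x_1,x_2,u,v]$ by differentiation, and we
write $\alpha F$ for the result of applying $\alpha\in S$ to $F\in R$. Products of
subspaces denote linear spans. We set $T=K[U,V]$ and $P=K[u,v]$.

\subsection{The weak Lefschetz property}
For $0\ne f\in R_d$ let $A=A_f=S/\Ann_S(f)$. Its \emph{$h$-vector} is
$h=(h_0,\dots,h_d)$, where $h_i=\dim[A]_i$.

\begin{definition}
A form $L\in S_1$ is a \emph{Lefschetz element} of $A$ if each map
$\times L:[A]_i\to[A]_{i+1}$ is injective or surjective. The algebra $A$ has the
\emph{WLP} if it has a Lefschetz element.
\end{definition}

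The map $\alpha\mapsto\alpha f$ identifies $[A]_i$ with the space $S_if$ of
derivatives of order $i$, and it turns $\times L$ into differentiation by $L$. The
pairing $(\alpha,\beta)\mapsto\alpha\beta f$ between $[A]_i$ and $[A]_{d-i}$ is
perfect. Hence $h_i=h_{d-i}$, and the maps $\times L$ on $[A]_i$ and on
$[A]_{d-1-i}$ are transposes of each other. In particular,
\begin{equation}\label{half}
\text{if $L$ is injective on $S_if$ for all $i<d/2$, then $L$ is a Lefschetz element.}
\end{equation}

\subsection{Apolarity in two variables}
Differentiation gives a perfect pairing $T_j\times P_j\to K$, and $\perp$ will
refer to it. If $0\ne q\in T_t$, then $(q)_j$ has codimension $\min\{j+1,t\}$ in
$T_j$, and $(q)_j^\perp$ is the kernel of $q$ on $P_j$.

\begin{lemma}\label{binary}
\begin{enumerate}
\item If $I\subset T$ is a homogeneous ideal and $I_j\ne0$, then
$\dim T_j/I_j\ge\dim T_{j+1}/I_{j+1}$.
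\item Suppose that $0\ne\ell\in T_1$ does not divide $q\in T_t$. If $j\ge t$, no
nonzero form in $P_j$ is killed by both $\ell$ and $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $0\ne\theta\in I_j$ in which the factor $U$ has the least multiplicity.
Then $V\theta\notin UI_j$, so $\dim I_{j+1}\ge\dim I_j+1$.

(2) The class of $q$ is nonzero in $T/(\ell)$, a polynomial ring in one variable.
Hence $(\ell,q)_j=T_j$.
\end{proof}

\section{The extreme $h$-vectors of Perazzo 3-folds}\label{hvector}

In this section we express the $h$-vector through binary forms and bound it from
both sides.

\begin{definition}
A \emph{Perazzo 3-fold} of degree $d$ is a hypersurface in $\PP^4$ defined by
\[
f=x_0p_0+x_1p_1+x_2p_2+g,
\]
with $p_0,p_1,p_2\in P_{d-1}$ linearly independent and $g\in P_d$. (The usual
requirement that the $p_k$ be algebraically dependent is automatic in two
variables.)
\end{definition}

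From now on $f$ is such a form and $d\ge4$. Put
\[
W=\langle p_0,p_1,p_2\rangle,\qquad I=\Ann_T(W),\qquad b_j=\dim T_j/I_j .
\]
Let $W_0=0$ and $W_i=T_{i-1}W\subset P_{d-i}$ for $1\le i\le d$. Since $y_kf=p_k$
involves only $u$ and $v$,
\begin{equation}\label{split}
S_if=T_if+W_i .
\end{equation}
The overlap of the two summands is recorded by
$J_i=\{\theta\in T_i\mid\theta f\in W_i\}$.

\begin{lemma}\label{formula}
For $1\le i\le d$ we have $W_i=I_{d-i}^\perp$, $J_i\subset I_i$ and
$h_i=\dim T_i/J_i+b_{d-i}$. In particular $\dim W_i=b_{d-i}$, $b_{d-1}=3$, and
\begin{equation}\label{bounds}
b_i+b_{d-i}\le h_i\le i+1+b_{d-i}.
\end{equation}
\end{lemma}

\begin{proof}
An operator $\theta\in T_{d-i}$ kills $W_i$ if and only if $T_{i-1}$ kills
$\theta W\subset P_{i-1}$, that is, if and only if $\theta W=0$. So
$W_i=I_{d-i}^\perp$. For $\theta\in T_i$, the coefficient of $x_k$ in $\theta f$ is
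$\theta p_k$, so $J_i\subset I_i$. Finally $S_if/W_i\cong T_i/J_i$ by
\eqref{split}.
\end{proof}

\begin{proposition}\label{upper}
The vector $h^{\max}$ is the maximum $h$-vector of the Perazzo 3-folds of degree
$d$.
\end{proposition}

\begin{proof}
Clearly $\dim W_i\le\min\{3i,\,d-i+1\}$, so \eqref{bounds} gives $h\le h^{\max}$.

To attain the bound we take three evenly spaced monomials. Let
$e_k=\lfloor k(d+1)/4\rfloor$ for $0\le k\le4$, and let
$p_{k-1}=u^{d-e_k}v^{e_k-1}$ for $k=1,2,3$. Then $W_i$ is spanned by the monomials
$u^{d-i-m}v^m$ that divide some $p_{k-1}$, which means $m<e_k\le m+i$. The missing
exponents $m$ are those with $e_k\le m<e_{k+1}-i$ for some $0\le k\le3$. The four
gaps $e_{k+1}-e_k$ differ by at most one, so the number of missing exponents is
\[
\sum_{k=0}^3\max\{e_{k+1}-e_k-i,\,0\}=\max\{d+1-4i,\,0\}.
\]
Thus $b_{d-i}=\min\{3i,\,d-i+1\}$ for all $1\le i\le d$. For $1\le i\le d/2$ this
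also gives $b_i=i+1$, and then $h_i=h_i^{\max}$ by \eqref{bounds}.
\end{proof}

\begin{lemma}\label{three}
For $0\le j\le d-1$ we have $b_j\ge\min\{j+1,3\}$. If $I$ contains a nonzero cubic
$q$, then $I_j=(q)_j$ in this range.
\end{lemma}

\begin{proof}
If $I_j=0$, then $b_j=j+1$. Otherwise $b_j\ge b_{j+1}\ge\dots\ge b_{d-1}=3$ by
Lemma \ref{binary}(1). The second claim follows because $(q)_j\subset I_j$ and
$(q)_j$ has codimension $\min\{j+1,3\}$ in $T_j$.
\end{proof}

\begin{proposition}\label{lower}
The vector $h^{\min}$ is the minimum $h$-vector of the Perazzo 3-folds of degree
$d$. For $d\ge5$, we have $h=h^{\min}$ if and only if $J_3\ne0$.
\end{proposition}

\begin{proof}
By \eqref{bounds} and Lemma \ref{three}, $h_1=5$ and $h_i\ge6$ for
$2\le i\le d-2$. If $0\ne q\in J_3$, then $(q)_i\subset J_i\subset I_i$ for all
$i$, so $h_i\le3+3$ by Lemma \ref{formula} and $h=h^{\min}$. This happens for
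$f=u^{d-3}(x_0u^2+x_1uv+x_2v^2)$, with $q=V^3$. If $d\ge5$ and $J_3=0$, then
$h_3=4+b_{d-3}\ge7$.
\end{proof}

\section{The WLP at the two extremes}\label{wlp}

We can now prove Theorems 4.1 and 4.3 of \cite{FMM}. The obstruction in the first
is the one that appears there as a block of zeros in a higher hessian matrix.

\begin{theorem}\label{fails}
Let $f$ define a Perazzo 3-fold of degree $d\ge5$. If $h=h^{\max}$, then $A_f$
fails the WLP.
\end{theorem}

\begin{proof}
Let $r=\lfloor(d-1)/2\rfloor$. Since $4r+1\ge2d-3\ge d+2$, we have
$h_r=h_{r+1}=d+2$. By \eqref{split}, $\dim W_r\ge h_r-(r+1)=d-r+1$, so $S_rf$
contains all of $P_{d-r}$. Any $L\in S_1$ kills some nonzero $\lambda\in P_1$, and
therefore kills $\lambda^{d-r}\in S_rf$. So $\times L:[A]_r\to[A]_{r+1}$ is not
injective. As $h_r=h_{r+1}$, it is not surjective either.
\end{proof}

\begin{theorem}\label{holds}
Let $f$ define a Perazzo 3-fold of degree $d\ge5$. If $h=h^{\min}$, then $A_f$ has
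the WLP.
\end{theorem}

\begin{proof}
By Proposition \ref{lower} there is a nonzero cubic $q\in J_3\subset I_3$. We show
that any nonzero $\ell\in T_1$ not dividing $q$ is a Lefschetz element. By
\eqref{half} it suffices to prove that $\ell$ is injective on $S_if$ for $i<d/2$.
Such an $i$ satisfies $i\le d-3$, because $d\ge5$.

Let $F=\theta f+w$, with $\theta\in T_i$ and $w\in W_i$, and suppose that
$\ell F=0$. The coefficient of $x_k$ in $\ell F$ is $\ell\theta p_k$, so
$\ell\theta\in I_{i+1}$. By Lemma \ref{three}, $q$ divides $\ell\theta$, and hence
$q$ divides $\theta$. Since $qf\in W_3$, it follows that $\theta f\in W_i$, and so
$F\in W_i$. Thus $F$ is a binary form of degree $d-i\ge3$ that is killed by $q$ as
well as by $\ell$. By Lemma \ref{binary}(2), $F=0$.
\end{proof}

\section{On the Perazzo 3-folds with minimum $h$-vector}\label{classification}

The cubic $q$ also yields the classification, with one case for each way in which
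it can factor.

\begin{theorem}\label{list}
For a Perazzo 3-fold $V(f)$ of degree $d\ge5$, the following are equivalent.
\begin{itemize}
\item[(a)] $h=h^{\min}$.
\item[(b)] There is a nonzero $q\in T_3$ with $qp_0=qp_1=qp_2=0$ and $q^2g=0$.
\item[(c)] In suitable coordinates, $f$ is one of the following forms, where
$a,b\in K$:
\begin{itemize}
\item[(i)] $u^{d-1}x_0+u^{d-2}vx_1+u^{d-3}v^2x_2+au^{d-4}v^4+bu^{d-5}v^5$;
\item[(ii)] $u^{d-1}x_0+u^{d-2}vx_1+v^{d-1}x_2+au^{d-3}v^3$;
\item[(iii)] $u^{d-1}x_0+(u+v)^{d-1}x_1+v^{d-1}x_2$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
Let $0\ne q\in I_3$. Then $qf=qg$, and $W_3=(q)_{d-3}^\perp$ is the kernel of $q$
on $P_{d-3}$, by Lemmas \ref{formula} and \ref{three}. So $q\in J_3$ if and only
if $q^2g=0$. By Proposition \ref{lower}, (a) and (b) are equivalent.

The forms (i), (ii), (iii) satisfy (b) with $q=V^3$, $UV^2$, $UV(U-V)$
respectively, so (c) implies (a). Conversely, assume (b). After a linear change of
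$u,v$, the cubic $q$ is one of these three. Its kernel on $P_{d-1}$ has dimension
$3$, so it equals $W$. After a linear change of $x_0,x_1,x_2$, the $p_k$ are
therefore as listed. The substitutions $x_k\mapsto x_k+\lambda_k$ with
$\lambda_k\in P_1$ add to $g$ an arbitrary element of $P_1W$. It remains to
describe the kernel of $q^2$ on $P_d$ modulo $P_1W$.

(i) The kernel of $V^6$ is spanned by the $u^{d-m}v^m$ with $m\le5$. Those with
$m\le3$ lie in $P_1W$.

(ii) The kernel of $U^2V^4$ is spanned by the $u^{d-m}v^m$ with $m\le3$ or
$m\ge d-1$. Those with $m\ne3$ lie in $P_1W$.

(iii) The spaces $P_1p_k$ are the kernels of $V^2$, $(U-V)^2$ and $U^2$ on $P_d$.
The ideals generated by these three squares intersect in $(q^2)$. Hence
$P_1W=(q^2)_d^\perp$ is the whole kernel of $q^2$.
\end{proof}

\begin{remark}
The three possibilities for $W$ were found in \cite[Theorem 5.4]{FMM}. However,
every $g$ listed there lies in $P_1W$, so that list gives only the forms above with
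$a=b=0$. These are not all. The form
\[
u^{d-4}\,(u^3x_0+u^2vx_1+uv^2x_2+v^4)
\]
is of type (i). Its quartic factor is irreducible, being of degree one in the
$x_k$ with coprime coefficients. When $a=b=0$ there is no irreducible quartic
factor: (i) is $u^{d-3}$ times a cubic, while (ii) and (iii) are irreducible of
degree $d\ge5$. So the lists in \cite[Theorem 5.4 and Corollary 5.7]{FMM} must be
enlarged. The proof of \cite[Theorem 4.3]{FMM} relies on that classification for
$d\le7$, but its statement is correct, by Theorem \ref{holds}.
\end{remark}

\section{Final remarks}\label{final}

The argument of Section \ref{wlp} also settles the intermediate $h$-vectors. The
equivalence of (a) and (b) below is \cite[Theorem 3.11]{A}. Condition (c) shows
that the WLP does not depend on $g$.

\begin{theorem}
For a Perazzo 3-fold $V(f)$ of degree $d\ge5$, the following are equivalent.
\begin{itemize}
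\item[(a)] $A_f$ has the WLP.
\item[(b)] $h_i=d+2$ for at most one index $i$.
\item[(c)] Some nonzero form in $T$ of degree $\lfloor d/2\rfloor+1$ kills
$p_0,p_1,p_2$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $r=\lfloor(d-1)/2\rfloor$ and $s=d-r$, so that (c) reads $I_s\ne0$. If
$I_s=0$, then $I_j=0$ for $j\le s$, and \eqref{bounds} gives $h_r=h_{r+1}=d+2$. So
(b) fails, and (a) fails by the proof of Theorem \ref{fails}.

Suppose now that $I_s\ne0$. Then \eqref{bounds} gives $h_i\le d+1$ for $i\le r$,
and (b) follows by symmetry. To prove (a), take a nonzero form $q\in I$ of least
degree $t\le s$.

We claim that $I_j=(q)_j$ for $j\le r+1$. We use the known concavity of the
sequence $b_0,\dots,b_d$ (see \cite{CG,I}), which can be seen as follows. For
$j\le d-2$, an element of $UI_{j+1}\cap VI_{j+1}$ has the form $UV\theta$ with
$U\theta,V\theta\in I_{j+1}$. The forms $\theta p_k\in P_{d-1-j}$ are killed by $U$
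and $V$, so they vanish and $\theta\in I_j$. Therefore
$\dim I_{j+2}\ge2\dim I_{j+1}-\dim I_j$, that is,
$b_{j+2}-b_{j+1}\le b_{j+1}-b_j$. Now if $I_j\ne(q)_j$ for some $j\le r+1$, then
$j\ge t$ and $b_j<t=b_{t-1}$. By concavity the sequence decreases strictly from
$b_j$ on, so
\[
3=b_{d-1}\le(t-1)-(d-1-j)\le2(r+1)-d\le1 .
\]
This contradiction proves the claim.

Since $s>r$, the map $T_{s-t}\to P_{r-t}$, $\sigma\mapsto\sigma q^2g$, kills some
$\sigma\ne0$ (the target is zero if $t>r$). Choose a nonzero $\ell\in T_1$ that
does not divide $\sigma q$. Suppose that $\ell F=0$, where $F=\theta f+w$ with
$\theta\in T_i$, $w\in W_i$ and $i\le r$. As in Theorem \ref{holds}, we get
$\ell\theta\in I_{i+1}=(q)_{i+1}$, so $\theta=\theta'q$ for some $\theta'\in T$.
Then $F=\theta'qg+w$ is a binary form of degree $d-i\ge s$, killed by $\ell$ and
by $\sigma q\in T_s$. By Lemma \ref{binary}(2), $F=0$. So $\ell$ is a Lefschetz
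element by \eqref{half}.
\end{proof}

\end{document}
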